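\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Si}{\mathfrak S}
\newcommand{\D}{\mathscr D}
\newcommand{\B}{\mathscr B}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\T}{\mathtt T}
\newcommand{\G}{\mathtt G}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tM}{\widetilde M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

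\begin{document}

\title[The homogeneous presentation of Specht modules]{A short proof of the homogeneous presentation of Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev, Mathas and Ram presented the graded Specht modules of cyclotomic Hecke algebras by generators and homogeneous relations. We give a short proof of their theorem, in every level and over every field. Using a one-parameter deformation, we show that the homogeneous and the classical Garnir elements produce proportional vectors in the permutation module. The proof needs neither the braid relations for block intertwiners nor the graded straightening rules for Specht modules.
\end{abstract}

\maketitle

\section{Introduction}

A cyclotomic Hecke algebra has a Specht module $S^\mu_H$ for each multipartition $\mu$. These are the cell modules of Dipper, James and Mathas \cite{DJM}, whose construction extends that of Murphy \cite{Murphy}. Brundan and Kleshchev \cite{BK} identified the blocks of the algebra with cyclotomic quotients of the Khovanov--Lauda--Rouquier (KLR) algebras \cite{KL,R}, and Brundan, Kleshchev and Wang \cite{BKW} then graded the Specht modules.

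Kleshchev, Mathas and Ram \cite{KMR} defined a module $S^\mu$ over the KLR algebra by one generator and explicit homogeneous relations, the essential ones being the \emph{homogeneous Garnir relations}. Their main result \cite[Theorem~6.23]{KMR} is that $S^\mu\cong S^\mu_H$ as graded modules over any field. It implies that $S^\mu$ has a basis indexed by standard tableaux over any commutative ring. We reprove these statements as Theorem~\ref{TMain} and Corollary~\ref{CRing}.

The difficulty is to show that the homogeneous Garnir relations hold in $S^\mu_H$. In \cite{KMR} this takes three steps. A long calculation with diagrams shows that certain \emph{block intertwiners} $\tau_r$ satisfy the Coxeter relations. The straightening rules of \cite{BKW} show that the resulting representation of a symmetric group meets the kernel of the map to $S^\mu_H$ in a line. Finally this line is identified, with a separate argument in one exceptional case.

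We replace all three steps. We let the polynomial generators act by $0$ on the upper row of a Garnir belt and by an indeterminate $x$ on the lower row. They then become diagonalizable, and the summands of the homogeneous Garnir vector turn out to be eigenvectors. It follows quickly that, at $x=0$, this vector is killed by every $y_r$ and $\psi_r$ of the belt. In Hecke algebra terms it spans a trivial submodule for the belt. The only trivial submodule is spanned by the \emph{classical} Garnir vector, which vanishes in $S^\mu_H$. Apart from elementary facts about permutations, the inputs are the basis theorem for KLR algebras, the isomorphism of \cite{BK}, and the ungraded theory of Specht modules. The paper \cite{BKW} serves only to specify the grading on $S^\mu_H$.

Deforming a module by a parameter is the technique of Kang, Kashiwara and Kim \cite{KKK}. The closest application of it that we know is due to Kleshchev and Muth \cite{KM}, who construct symmetric group actions on imaginary tensor spaces. Hu and Mathas \cite{HM} and Evseev and Mathas \cite{EM} deform the algebras themselves in order to use seminormal forms. Ariki, Park and Speyer \cite{APS} interpret Garnir elements, in type $C$, through homomorphisms into permutation modules. Fayers \cite{F} expands the Garnir elements of \cite{KMR} using Dyck tilings, and a different presentation of Specht modules appears in \cite{BCHM}. We have not found the argument of section~\ref{SBlock}, or the comparison in Proposition~\ref{PCompare}, in the literature.

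Sections~\ref{SComb} and~\ref{SKLR} set up notation and the deformed permutation modules. Section~\ref{SBlock} contains the one real calculation. In section~\ref{SGarnir} we recall the definition of $S^\mu$ and find a spanning set, and in section~\ref{SHecke} we prove the theorem. The spanning argument and the passage to arbitrary rings follow \cite{KMR}, and are proved in full.

\section{Combinatorics}\label{SComb}

\subsection{Residues and tableaux}
Fix $e\in\{0,2,3,\dots\}$ and put $I=\Z/e\Z$. For $\al\in\bigoplus_{i\in I}\Z_{\ge0}\al_i$ of height $d$, let $I^\al$ be the set of $\bi\in I^d$ with $\al_{i_1}+\dots+\al_{i_d}=\al$. The symmetric group $\Si_d=\langle s_1,\dots,s_{d-1}\rangle$ acts on sequences by permuting places. A \emph{segment} is a sequence
\[
\bs(i,n)=(i,i+1,\dots,i+n-1)\in I^n.
\]
Fix $(\kappa_1,\dots,\kappa_l)\in I^l$ and the corresponding dominant weight $\La$, so that $(\La,\al_i)$ is the number of $c$ with $\kappa_c=i$.

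Let $\mu=(\mu^{(1)},\dots,\mu^{(l)})$ be a multipartition of $d$. Its node $(a,b,c)$ lies in row $a$ and column $b$ of $\mu^{(c)}$ and has residue $\kappa_c+b-a\in I$. A $\mu$-tableau $\T$ is a bijection from the nodes to $\{1,\dots,d\}$, and $\bi(\T)$ lists the residues of the nodes containing $1,\dots,d$. We call $\T$ \emph{row-strict} if it increases along rows, and \emph{standard} if it also increases down columns. The standard tableaux form the set $\St(\mu)$.

Let $\T^\mu$ be the tableau filled in order along the rows, starting with the top row of $\mu^{(1)}$. Put $\bi^\mu=\bi(\T^\mu)$, and define $w^\T\in\Si_d$ by $w^\T\T^\mu=\T$. Whenever $\mu$ is present, $\al$ is determined by $\bi^\mu\in I^\al$. We write $\deg\T$ for the degree of a standard tableau \cite[\S3.5]{BKW}; we shall not need its definition.

\subsection{Words}
Given a composition $(n_0,n_1,\dots)$, a \emph{word} is a rearrangement $W$ of $W^0=0^{n_0}1^{n_1}\cdots$. Let $w_W$ be the shortest permutation with $w_WW^0=W$. Its length $\ell(W)$ is the number of inversions of $W$. The $w_W$ are the minimal left coset representatives of $\Si_{n_0}\times\Si_{n_1}\times\cdots$. When there are only two letters, $w_W$ is \emph{fully commutative}: its reduced expressions differ only by interchanging commuting generators \cite{St}.

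\subsection{Garnir belts}\label{SSBelt}
A node $A=(a,b,c)$ of $\mu$ is a \emph{Garnir node} if $(a+1,b,c)$ is also in $\mu$. Its \emph{belt} consists of the last $p=\mu^{(c)}_a-b+1$ nodes of row $a$ and the first $q=b$ nodes of row $a+1$. Put $n=p+q$. The entries of $\T^\mu$ in the belt are consecutive, say $o+1,\dots,o+n$.

A \emph{belt tableau} is a row-strict tableau which agrees with $\T^\mu$ outside the belt. We encode it by the word whose $t$th letter is $0$ if $o+t$ is in the upper row, and $1$ otherwise. Thus $\T^\mu$ has word $0^p1^q$. The \emph{Garnir tableau} $\G^A$ is the belt tableau with word $1^q0^p$. Let $\B^A$ be the set of permutations $w^\T$ of the belt tableaux.

\begin{Lemma}[cf.\ {\cite[Lemma 3.14]{Mathas}}]\label{LWeak}
If $\T$ is row-strict but not standard, then $w^\T=ww^{\G^A}$ with $\ell(w^\T)=\ell(w)+\ell(w^{\G^A})$ for some Garnir node $A$ and some $w\in\Si_d$.
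\end{Lemma}

\begin{proof}
Choose $A=(a,b,c)$ with $\T(a,b,c)>\T(a+1,b,c)$. Every entry of $\T$ in the upper row of the belt then exceeds every entry in the lower row. So each inversion of $w^{\G^A}$ is an inversion of $w^\T$, which is equivalent to the assertion.
\end{proof}

\section{KLR algebras and deformed permutation modules}\label{SKLR}

\subsection{KLR algebras}
We use the sign conventions of \cite{KMR}. Put $Q_{ii}=0$ and
\[
Q_{ij}(y,y')=(y'-y)^{\delta_{j,i-1}}(y-y')^{\delta_{j,i+1}}\qquad(i\ne j).
\]
Over a commutative ring $\OO$, the algebra $R_\al=R_\al(\OO)$ is generated by orthogonal idempotents $e(\bi)$, $\bi\in I^\al$, with sum $1$, by elements $y_1,\dots,y_d$ commuting with each other and with the $e(\bi)$, and by $\psi_1,\dots,\psi_{d-1}$. The remaining relations say that $\psi_re(\bi)=e(s_r\bi)\psi_r$, that $\psi_r$ commutes with $y_s$ for $s\ne r,r+1$ and with $\psi_s$ for $|r-s|>1$, and that
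\begin{gather}
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\label{EDot}\\
\psi_r^2e(\bi)=Q_{i_r,i_{r+1}}(y_r,y_{r+1})e(\bi),\label{EQuad}\\
\begin{split}
&(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)\\
&\qquad=\delta_{i_r,i_{r+2}}\frac{Q_{i_r,i_{r+1}}(y_r,y_{r+1})-Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})}{y_{r+2}-y_r}\,e(\bi).
\end{split}\label{EBraid}
\end{gather}
The cyclotomic quotient $R^\La_\al$ has the further relations $y_1^{(\La,\al_{i_1})}e(\bi)=0$. Both algebras are graded by $\deg e(\bi)=0$, $\deg y_r=2$ and $\deg\psi_re(\bi)=-a_{i_r,i_{r+1}}$, where $a_{ij}=2\delta_{i,j}-\delta_{j,i-1}-\delta_{j,i+1}$. A vector $v$ in a module has \emph{residue sequence} $\bi$ if $e(\bi)v=v$.

Choose a reduced expression for each $w\in\Si_d$, and let $\psi_w$ be the corresponding product of the $\psi_r$. For fully commutative $w$ the choice is immaterial. The basis theorem \cite[Theorem~2.5]{KL}, \cite[Theorem~3.7]{R} states that the elements $\psi_wy_1^{a_1}\cdots y_d^{a_d}e(\bi)$ form an $\OO$-basis of $R_\al$.

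\subsection{Permutation modules}
Let $\bs_0,\bs_1,\dots$ be finitely many segments, of lengths $n_0,n_1,\dots$, with concatenation $\bi^0\in I^\al$. Let $\tM=\tM(\bs_0,\bs_1,\dots)$ be the $R_\al(\Z[x])$-module with one generator $m$ and relations
\begin{equation}\label{EPerm}
e(\bi^0)m=m,\qquad y_tm=W^0_t\,x\,m,\qquad \psi_tm=0\ \text{ if }W^0_t=W^0_{t+1}.
\end{equation}
The right hand sides of \eqref{EDot}--\eqref{EBraid} vanish on a segment when all the $y_t$ take the same value. So $\tM$ is induced from a rank one module of a parabolic subalgebra. By the basis theorem, it has a $\Z[x]$-basis consisting of the vectors $m_W=\psi_{w_W}m$, one for each word $W$. The residue sequence of $m_W$ is $\bi(W):=w_W\bi^0$. Let $\tM_{<L}$ be the span of the $m_W$ with $\ell(W)<L$.

\begin{Lemma}\label{LFilt}
A product of generators with fewer than $L$ factors $\psi_r$ sends $m$ into $\tM_{<L}$. Modulo $\tM_{<\ell(W)}$, the vector $m_W$ is independent of the chosen reduced expression, and $y_tm_W\equiv W_t\,x\,m_W$.
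\end{Lemma}

\begin{proof}
Up to terms with fewer factors $\psi_r$, the relations say that the $\psi_r$ permute the $y_t$, satisfy the braid relations, and square to zero. Up to such terms, a product of $\psi_r$'s is therefore zero, or ends in a factor which kills $m$, or equals some $\psi_{w_W}$. Now use induction on the number of factors.
\end{proof}

\subsection{Eigenvectors}
We regard $\tM$ as a lattice in $\Q(x)\otimes\tM$. A vector $v$ of this space, possibly zero, has \emph{type} $W$ if $y_tv=W_t\,x\,v$ for all $t$.

\begin{Lemma}\label{LEigen}
\begin{enumerate}
\item[(i)] The space $\Q(x)\otimes\tM$ has a basis consisting of one vector of type $W$ for each word $W$. This vector has residue sequence $\bi(W)$ and lies in $m_W+\Q(x)\otimes\tM_{<\ell(W)}$.
\item[(ii)] Let $v$ have type $W$ and residue sequence $\bi$. If $i_t\ne i_{t+1}$, then $\psi_tv$ has type $s_tW$. If $i_t=i_{t+1}$ and $\Delta=(W_{t+1}-W_t)x$ is non-zero, then $\psi_tv-\Delta^{-1}v$ has type $s_tW$.
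\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{LFilt}, the commuting operators $y_t$ are triangular on each $e(\bi)\tM$, and distinct words give distinct tuples of diagonal entries. This proves (i). Part (ii) is immediate from \eqref{EDot}.
\end{proof}

\section{Block intertwiners}\label{SBlock}

\subsection{Exchanging two bricks}
Suppose that $e>0$. Let $\bj$ be a sequence which reads $\bs(i,e)$ on each of two adjacent intervals of $e$ positions. We call these intervals \emph{bricks}. Let $w$ be the permutation which exchanges them, preserving the order within each.

\begin{Lemma}\label{LSwap}
Assume that every word of $\tM$ with residue sequence $\bj$ is constant on each of the two bricks. Let $W$ be such a word, with different letters on the two bricks. If $v$ has type $W$, then $(\psi_w+1)v$ has type $wW$.
\end{Lemma}

\begin{proof}
Number the positions of the bricks $1,\dots,2e$, and put $\Delta=(W_{e+1}-W_e)x$. Let $\rho$ be the perfect shuffle $r\mapsto2r-1$, $e+r\mapsto2r$, for $1\le r\le e$. Its inversions are the pairs $(r,e+s)$ with $1\le s<r\le e$. We have $w=\rho^{-1}s_1s_3\cdots s_{2e-1}\rho$, and the lengths add up to $e^2=\ell(w)$. As $w$ is fully commutative,
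\[
\psi_w=\psi_\rho^*\,\psi_1\psi_3\cdots\psi_{2e-1}\,\psi_\rho ,
\]
where $\psi^*_\rho$ is the product $\psi_\rho$ written backwards.

In $\psi_\rho v$, each factor exchanges two distinct residues. Hence $\psi_\rho v$ has type $\rho W$, and applying \eqref{EQuad} from the middle outwards gives
\begin{equation}\label{EShuffle}
\psi^*_\rho\psi_\rho v=\prod_{s<r}Q_{i+r-1,\,i+s-1}(W_ex,W_{e+1}x)\,v=-\Delta^ev.
\end{equation}
Here the $e-1$ pairs with $r=s+1$ each contribute a factor $\Delta$, and the pair $(r,s)=(e,1)$ contributes a factor $-\Delta$. For $e=2$ a single pair contributes both.

The residues of $\psi_\rho v$ in positions $2r-1$ and $2r$ are equal. So Lemma~\ref{LEigen}(ii), used $e$ times, gives
\[
\psi_1\psi_3\cdots\psi_{2e-1}\psi_\rho v=\sum_{J\subseteq\{1,\dots,e\}}v_J,\qquad v_\emptyset=\Delta^{-e}\psi_\rho v,
\]
where $v_J$ has type $\big(\prod_{r\in J}s_{2r-1}\big)\rho W$ and residue sequence $\rho\bj$. The vector $\psi_\rho^*v_J$ has residue sequence $\bj$, and its type is obtained from $W$ by exchanging the letters in positions $r$ and $e+r$ for all $r\in J$. By the hypothesis and Lemma~\ref{LEigen}(i), it vanishes unless $J=\emptyset$ or $J=\{1,\dots,e\}$. The first of these terms is $-v$ by \eqref{EShuffle}, and the second has type $wW$.
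\end{proof}

\subsection{The Garnir vector of two segments}\label{SSTwo}
Now let $e$ be arbitrary. Fix $i\in I$ and $p,q\ge1$, and put
\[
n=p+q,\qquad N=\tM\big(\bs(i,p),\bs(i-q,q)\big),\qquad \bj=\bs(i-q,n).
\]
If $e>0$, write $p=fe+p_0$ and $q=(k-f)e+q_0$ with $0\le p_0,q_0<e$. If $e=0$, put $k=f=0$, $p_0=p$ and $q_0=q$. Divide the positions $q_0+1,\dots,n-p_0$ into $k$ consecutive bricks of size $e$. On each of them $\bj$ reads $\bs(i,e)$. A \emph{brick word} is a word which begins with $1^{q_0}$, ends with $0^{p_0}$, and is constant on each brick. The unique brick word with fewest inversions is
\[
B=1^{q_0}\,0^{fe}\,1^{(k-f)e}\,0^{p_0}.
\]

\begin{Lemma}\label{LBrick}
A word $W$ of $N$ satisfies $\bi(W)=\bj$ if and only if it is a brick word.
\end{Lemma}

\begin{proof}
Suppose that position $t$ is preceded by $a$ zeros and $b$ ones. Then $j_t=i-q+a+b$, while the $t$th entry of $\bi(W)$ is $i+a$ if $W_t=0$, and $i-q+b$ if $W_t=1$. So $\bi(W)=\bj$ exactly when $b\equiv q$ at each zero and $a\equiv0$ at each one, modulo $e$. This describes the brick words.
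\end{proof}

For $1\le r<k$, let $w_r$ exchange the bricks numbered $r$ and $r+1$, and put $\tau_r=\psi_{w_r}+1$. The $w_r$ are Coxeter generators of a copy of $\Si_k$. Let $\D$ be the set of minimal left coset representatives of $\Si_f\times\Si_{k-f}$ in this group. The map $u\mapsto uB$ is a bijection from $\D$ to the brick words. A reduced expression $u=w_{r_1}\cdots w_{r_a}$, read from the right, leads from $B$ to $uB$ by exchanges $0^e1^e\to1^e0^e$ of adjacent bricks. By full commutativity, $\tau_u=\tau_{r_1}\cdots\tau_{r_a}$ depends only on $u\in\D$. Define
\begin{equation}\label{EG}
g=\sum_{u\in\D}\tau_u\psi_{w_B}.
\end{equation}

\begin{Proposition}\label{PKey}
The vector $gm\in N$ has residue sequence $\bj$, and $y_tgm$ and $\psi_tgm$ lie in $xN$ for all $t$.
\end{Proposition}

\begin{proof}
For a brick word $W=uB$, put $\varphi_W=\tau_um_B\in e(\bj)N$, so that $gm=\sum_W\varphi_W$. By Lemma~\ref{LBrick}, no word with residue sequence $\bj$ has fewer inversions than $B$. So $m_B$ has type $B$, by Lemma~\ref{LEigen}(i). By Lemma~\ref{LSwap}, each $\varphi_W$ has type $W$. In particular $y_tgm\in xN$.

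Fix $1\le t<n$, and put
\[
D=y_{t+1}-y_t,\qquad \epsilon_W=W_{t+1}-W_t\in\{0,\pm1\},\qquad \gamma=\sum_W\epsilon_W\varphi_W .
\]
Since $j_t\ne j_{t+1}$, the vector $\psi_t\varphi_W$ has type $s_tW$ and residue sequence $s_t\bj\ne\bj$. If $\epsilon_W=0$, then $s_tW=W$, and Lemma~\ref{LEigen}(i) forces $\psi_t\varphi_W=0$. Hence
\begin{equation}\label{EGamma}
D\psi_t\gamma=-x\sum_W\epsilon_W^2\psi_t\varphi_W=-x\,\psi_tgm .
\end{equation}

We claim that $\gamma\in\psi_tN$. Suppose first that $t$ is the last position of the $r$th brick, with $r<k$. The brick words with $\epsilon_W\ne0$ come in pairs $W,w_rW$ with $\epsilon_W=1$. Such a pair contributes $\varphi_W-\tau_r\varphi_W=-\psi_{w_r}\varphi_W$ to $\gamma$. This lies in $\psi_tN$, because $w_r$ has a reduced expression beginning with $s_t$.

For any other $t$, a brick word with $\epsilon_W\ne0$ has $t\in\{q_0,n-p_0\}$ and reads $10$ in positions $t,t+1$. None of the exchanges leading from $B$ to $W=uB$ involves these positions: once the first brick holds ones, or the last brick holds zeros, it never changes again. So $\tau_u$ commutes with $\psi_t$, and $B$ also reads $10$ in positions $t,t+1$. Thus $w_B$ has a reduced expression beginning with $s_t$, and $\varphi_W=\tau_um_B\in\psi_tN$. The claim follows.

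Write $\gamma=\psi_tv$ with $v\in e(s_t\bj)N$. By Lemma~\ref{LEigen}(i), $D$ is diagonalizable with eigenvalues in $\{0,\pm x\}$. If $e=2$, then \eqref{EQuad} gives $D\psi_t^2v=-D^3v=-x^2Dv$. If $e\ne2$, then no word with residue sequence $s_t\bj$ has equal letters in positions $t,t+1$, as the residues there decrease by one instead of increasing by one. So in this case $D\psi_t^2v=D^2v=x^2v$. In both cases $D\psi_t\gamma\in x^2N$, and \eqref{EGamma} gives $\psi_tgm\in xN$.
\end{proof}

\begin{Remark}
The Coxeter relations of \cite[\S4]{KMR} are not used below, but they follow easily. Let $e>0$, and let $v$ be a vector with residue sequence $\bs(i,ke)$ which is killed by all $y_t$, and by all $\psi_t$ with $e\nmid t$. Proposition~\ref{PKey} with $p=q=e$ gives $\psi_{re}(\tau_r+1)v=0$. As $\psi_{w_r}$ ends in $\psi_{re}$, we get $(\tau_r-1)(\tau_r+1)v=0$. Next take $\bs=\bs(i,e)$. Lemma~\ref{LSwap} applies to $\tM(\bs,\bs,\bs)$ and $\bj=\bs(i,3e)$, since once a brick starts a segment, no other segment can supply the next residue of that brick. So $\tau_1\tau_2\tau_1m$ and $\tau_2\tau_1\tau_2m$ both have type $2^e1^e0^e$. They have the same leading term, so they are equal. Setting $x=0$ gives the braid relations on $v$.
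\end{Remark}

\section{Homogeneous Garnir relations}\label{SGarnir}

\subsection{The universal Specht module}
Take as segments the residue sequences of the rows of $\mu$, in order. Let $M^\mu=M^\mu(\OO)$ be the specialization of the corresponding module $\tM$ along $\Z[x]\to\OO$, $x\mapsto0$. It is graded by placing its generator $m^\mu$ in degree $\deg\T^\mu$. Words now correspond to row-strict tableaux, so $M^\mu$ has the basis $m^\T=\psi_{w^\T}m^\mu$, with $\T$ row-strict.

Let $A$ be a Garnir node of residue $i$, with $p,q,n,o$ as in section~\ref{SSBelt}. In positions $o+1,\dots,o+n$, the sequence $\bi^\mu$ reads $\bs(i,p)\bs(i-q,q)$. The \emph{homogeneous Garnir element} $g^A\in R_\al$ is obtained from \eqref{EG} by replacing each $\psi_t$ with $\psi_{o+t}$.

This is the element of \cite[\S5]{KMR}, where the belt tableau with word $B$ is called $\T^A$. There each $\tau_r$ is also multiplied by $e(\bi(\G^A))$, which does not affect $g^Ae(\bi^\mu)$. The element $g^Ae(\bi^\mu)$ is homogeneous, because for $e>0$ an exchange of two bricks has degree $-\sum_{j,j'\in I}a_{jj'}=0$.

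\begin{Definition}[\cite{KMR}]\label{DSpecht}
The \emph{universal Specht module} $S^\mu=S^\mu(\OO)$ is the graded $R_\al$-module with one generator $z^\mu$, of degree $\deg\T^\mu$, and relations
\begin{enumerate}
\item[(i)] $e(\bi)z^\mu=\delta_{\bi,\bi^\mu}z^\mu$ for all $\bi\in I^\al$;
\item[(ii)] $y_rz^\mu=0$ for all $r$;
\item[(iii)] $\psi_rz^\mu=0$ whenever $r$ and $r+1$ share a row of $\T^\mu$;
\item[(iv)] $g^Az^\mu=0$ for all Garnir nodes $A$.
\end{enumerate}
For a $\mu$-tableau $\T$, put $v^\T=\psi_{w^\T}z^\mu$.
\end{Definition}

Relations (i)--(iii) present $M^\mu$, so $S^\mu$ is the quotient of $M^\mu$ by the submodule generated by the vectors $g^Am^\mu$.

\begin{Lemma}\label{LSingular}
The residue sequence of $g^Am^\mu$ reads $\bs(i-q,n)$ in positions $o+1,\dots,o+n$. This vector is killed by $y_{o+1},\dots,y_{o+n}$ and by $\psi_{o+1},\dots,\psi_{o+n-1}$.
\end{Lemma}

\begin{proof}
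Let the KLR algebra of $N$ act in positions $o+1,\dots,o+n$, on the part of $M^\mu$ where the remaining residues agree with $\bi^\mu$. Then $m^\mu$ satisfies the relations \eqref{EPerm} of $N$ with $x=0$. We obtain a homomorphism from $N/xN$ which sends $gm$ to $g^Am^\mu$. Now apply Proposition~\ref{PKey}.
\end{proof}

\subsection{A spanning set}

\begin{Proposition}\label{PSpan}
The vectors $v^\T$ with $\T\in\St(\mu)$ span $S^\mu(\OO)$.
\end{Proposition}

\begin{proof}
Each exchange $0^e1^e\to1^e0^e$ adds $e^2$ inversions, and the longest element of $\D$ takes $B$ to $1^q0^p$. Expanding \eqref{EG} therefore gives
\begin{equation}\label{ELead}
g^A=\psi_{w^{\G^A}}+(\text{products of fewer factors }\psi_r).
\end{equation}
Let $\T$ be row-strict but not standard, and choose $A$ and $w$ as in Lemma~\ref{LWeak}. By \eqref{ELead} and Lemma~\ref{LFilt}, the vector $\psi_wg^Am^\mu-m^\T$ is a linear combination of the $m^{\mathtt U}$ with $\mathtt U$ row-strict and $\ell(w^{\mathtt U})<\ell(w^\T)$. So $v^\T$ is a linear combination of the corresponding $v^{\mathtt U}$, and the result follows by induction on $\ell(w^\T)$.
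\end{proof}

\section{Cyclotomic Hecke algebras and Specht modules}\label{SHecke}

\subsection{The Brundan--Kleshchev isomorphism}
Let $F$ be a field and $\xi\in F^\times$. Assume that $e$ is the least positive integer with $1+\xi+\dots+\xi^{e-1}=0$, or that $e=0$ and there is no such integer. Put $\nu(i)=\xi^i$ if $\xi\ne1$, and $\nu(i)=i$ if $\xi=1$.

The affine Hecke algebra $H_d$ is generated by $T_1,\dots,T_{d-1}$ and commuting elements $X_1,\dots,X_d$, which are invertible if $\xi\ne1$. The $T_r$ satisfy the braid relations and $(T_r-\xi)(T_r+1)=0$, and $T_r$ commutes with $X_s$ for $s\ne r,r+1$. Finally, $T_rX_rT_r=\xi X_{r+1}$ if $\xi\ne1$, and $T_rX_{r+1}=X_rT_r+1$ if $\xi=1$. Let $H=H^\La_d$ be the quotient of $H_d$ by the relation $\prod_{c=1}^l(X_1-\nu(\kappa_c))=0$.

Let $e(\bi)\in H$ be the idempotent which projects each finite dimensional module onto the simultaneous generalized eigenspace of the $X_r$ with eigenvalues $\nu(i_r)$. The sum $e_\al$ of the $e(\bi)$ over $\bi\in I^\al$ is central, and we put $H^\La_\al=e_\al H$.

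\begin{Theorem}[{\cite[Theorem 1.1 and \S\S3--4]{BK}}]\label{TBK}
There is an isomorphism $R^\La_\al(F)\cong H^\La_\al$ which matches the idempotents $e(\bi)$, and under which
\begin{align*}
y_re(\bi)&=\begin{cases}(1-\nu(i_r)^{-1}X_r)e(\bi)&\text{if }\xi\ne1,\\ (X_r-\nu(i_r))e(\bi)&\text{if }\xi=1,\end{cases}\\
\psi_re(\bi)&=(T_r+P_{r,\bi})\,U_{r,\bi}\,e(\bi).
\end{align*}
Here $P_{r,\bi}$ and $U_{r,\bi}$ are power series in the nilpotent elements $y_r,y_{r+1}$. They do not depend on $\La$, and $U_{r,\bi}$ has non-zero constant term. If $i_{r+1}=i_r+1$, then $P_{r,\bi}$ has constant term $-\xi$.
\end{Theorem}

The quiver in \cite{BK} has the opposite orientation. One passes between the two conventions by changing the sign of $\psi_re(\bi)$ when $i_{r+1}=i_r+1\ne i_r-1$, and this sign is absorbed in $U_{r,\bi}$.

A finite dimensional $R_\al(F)$-module on which $y_1$ is nilpotent, such as $M^\mu(F)$, factors through the cyclotomic quotient for every sufficiently large weight. Since the formulas above do not depend on the weight, it is canonically an $H_d$-module, and $R_\al$-homomorphisms between such modules are $H_d$-linear. If a vector $v$ in such a module has residue sequence $\bi$ with $i_{r+1}=i_r+1$, and $y_rv=y_{r+1}v=0$, then
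\begin{equation}\label{ETrivial}
\psi_rv=0\quad\Longleftrightarrow\quad T_rv=\xi v .
\end{equation}

\subsection{The classical Garnir relations}
For a multicomposition $\la$ of $d$ with Young subgroup $\Si_\la$, put
\[
\mm_\la=\prod_{c=2}^l\ \prod_{r=1}^{|\la^{(1)}|+\dots+|\la^{(c-1)}|}\big(X_r-\nu(\kappa_c)\big)\cdot\sum_{w\in\Si_\la}T_w\ \in H .
\]
The double product depends only on the sizes of the components. It commutes with $T_r$ whenever $r$ and $r+1$ belong to the same component.

We use the following facts from \cite[\S3]{DJM} and \cite[Proposition~3.7]{JM}; for $\xi=1$ see \cite[\S6]{AMR}. The algebra $H$ has a basis which is a disjoint union of sets $C_\la\ni\mm_\la$, indexed by the multipartitions $\la$ of $d$. For each $\la$, the sets $C_{\la'}$ with $\la'\unrhd\la$ in the dominance order span a two-sided ideal $H^{\unrhd\la}$. Define $H^{\rhd\la}$ in the same way. The \emph{Specht module} $S^\mu_H$ is the left submodule of $H/H^{\rhd\mu}$ generated by $z^\mu_H=\mm_\mu+H^{\rhd\mu}$. It satisfies
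\begin{equation}\label{EClassical}
\dim S^\mu_H=|\St(\mu)|,\qquad X_rz^\mu_H=\nu(i^\mu_r)z^\mu_H\quad(1\le r\le d).
\end{equation}
In particular $S^\mu_H$ is an $H^\La_\al$-module. Put $v^\T_H=\psi_{w^\T}z^\mu_H$. The grading on $S^\mu_H$ defined in \cite{BKW} makes it a graded $R^\La_\al$-module in which $v^\T_H$ has degree $\deg\T$ for each standard $\T$.

For a Garnir node $A$, the \emph{classical Garnir element} is
\[
h^A=\sum_{w\in\B^A}T_w .
\]
The next lemma is well known, and its proof goes back to Murphy \cite{Murphy}.

\begin{Lemma}\label{LClassical}
We have $h^Az^\mu_H=0$ for every Garnir node $A$.
\end{Lemma}

\begin{proof}
Let $A=(a,b,c)$. Form the multicomposition $\eta'$ by replacing the parts $\mu^{(c)}_a,\mu^{(c)}_{a+1}$ of $\mu$ with $b-1,\ p,\ q,\ \mu^{(c)}_{a+1}-b$. Form $\eta$ by merging $p$ and $q$ into the single part $p+q=\mu^{(c)}_a+1$. Then $\mm_\mu\in\mm_{\eta'}H$ and $h^A\mm_{\eta'}=\mm_\eta$, so $h^A\mm_\mu\in\mm_\eta H$.

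Sorting the parts of $\eta^{(c)}$ gives a multipartition $\la$. We have $T_w\mm_\eta=\mm_\la T_w$, where $w$ permutes the corresponding intervals and preserves the order within each. Hence $h^A\mm_\mu\in H^{\unrhd\la}\cap H^{\unrhd\mu}$. The first $a$ parts of $\la^{(c)}$ have a larger sum than those of $\mu^{(c)}$, so $\mu$ does not dominate $\la$. The intersection is therefore contained in $H^{\rhd\mu}$.
\end{proof}

\subsection{The presentation theorem}

\begin{Proposition}\label{PCompare}
In $M^\mu(F)$, the vector $g^Am^\mu$ is a non-zero scalar multiple of $h^Am^\mu$.
\end{Proposition}

\begin{proof}
Let $H'$ be the subalgebra of $H_d$ generated by the $T_r$ with $o<r<o+n$, and put $V=H'm^\mu$. By \eqref{ETrivial}, $T_rm^\mu=\xi m^\mu$ whenever $r$ and $r+1$ share a row of $\T^\mu$. So $V$ is spanned by the $T_wm^\mu$ with $w\in\B^A$.

Each $X_r$ acts on $m^\mu$ by a scalar, and $X_rH'\subseteq H'+\sum_sH'X_s$. Thus $V$ is stable under the $X_r$. By Theorem~\ref{TBK}, it is then stable under the $e(\bi)$, the $y_r$, and the $\psi_r$ with $o<r<o+n$. So $V$ contains $g^Am^\mu$, as well as the linearly independent vectors $\psi_wm^\mu$ with $w\in\B^A$. It follows that the $T_wm^\mu$ with $w\in\B^A$ are a basis of $V$.

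Write $g^Am^\mu=\sum_{w\in\B^A}a_wT_wm^\mu$. By Lemma~\ref{LSingular} and \eqref{ETrivial}, we have $T_rg^Am^\mu=\xi g^Am^\mu$ for $o<r<o+n$. If $w$ and $s_rw$ lie in $\B^A$ and $\ell(s_rw)>\ell(w)$, then comparing coefficients of $T_wm^\mu$ gives $\xi a_{s_rw}=\xi a_w$. Every element of $\B^A$ is reached from $1$ by such steps, so all the $a_w$ are equal. They are non-zero, since $g^Am^\mu\ne0$ by \eqref{ELead} and Lemma~\ref{LFilt}.
\end{proof}

\begin{Theorem}[{\cite[Theorem 6.23]{KMR}}]\label{TMain}
There is a degree preserving isomorphism of graded $R_\al(F)$-modules $S^\mu(F)\to S^\mu_H$ which sends $v^\T$ to $v^\T_H$ for every $\T\in\St(\mu)$.
\end{Theorem}

\begin{proof}
We have $T_rz^\mu_H=\xi z^\mu_H$ for $s_r\in\Si_\mu$, by the definition of $\mm_\mu$. Together with \eqref{EClassical} and \eqref{ETrivial}, this shows that $z^\mu_H$ satisfies relations (i)--(iii) of Definition~\ref{DSpecht}. So there is a surjection $M^\mu(F)\to S^\mu_H$ with $m^\mu\mapsto z^\mu_H$, and it is $H_d$-linear. By Proposition~\ref{PCompare} and Lemma~\ref{LClassical}, it kills every $g^Am^\mu$.

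We obtain a surjection $S^\mu(F)\to S^\mu_H$ with $v^\T\mapsto v^\T_H$. It is bijective, because Proposition~\ref{PSpan} gives $\dim S^\mu(F)\le|\St(\mu)|=\dim S^\mu_H$. It preserves degrees, because both generators have degree $\deg\T^\mu$.
\end{proof}

\begin{Corollary}\label{CRing}
Let $\OO$ be any commutative ring. The vectors $v^\T$ with $\T\in\St(\mu)$ form an $\OO$-basis of $S^\mu(\OO)$, and $\deg v^\T=\deg\T$. The action of $R_\al(\OO)$ on $S^\mu(\OO)$ factors through $R^\La_\al(\OO)$. Consequently, Definition~\ref{DSpecht} is also a presentation of $S^\mu(\OO)$ over $R^\La_\al(\OO)$, and of $S^\mu_H$ over $H^\La_\al$.
\end{Corollary}

\begin{proof}
Since $S^\mu(\OO)=\OO\otimes_\Z S^\mu(\Z)$, it is enough to treat $\OO=\Z$. Take $F=\C$, with $\xi$ a primitive $e$th root of unity if $e>0$, and $\xi=2$ if $e=0$. The standard $v^\T$ span $S^\mu(\Z)$, and by Theorem~\ref{TMain} their images are a basis of $S^\mu(\C)\cong S^\mu_H$. So they are a basis of $S^\mu(\Z)$, and $S^\mu(\Z)$ embeds in $S^\mu_H$. The degrees and the cyclotomic relations are inherited from $S^\mu_H$.
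\end{proof}

\end{document}
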